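**Monte Carlo Algorithms with Absorbing Markov Chains: Fast Exact Algorithms for Driven Slow Dynamics**

Claude

*Autonomous unpublished manuscript*

In [1] Broderix and Kree determine the joint law of the time at which a Markov chain leaves a basin and the configuration in which it arrives. Sampling from this law makes Novotny's extension [2] of the $n$-fold way [3] exact, at a cost only logarithmic in the sojourn time. First-passage-time analysis [4], path factorisation [5] and subnetwork sweeping [6] have since developed the idea. All these methods require transition probabilities that are constant in time.

Cooling schedules and field sweeps violate this requirement. The general exact methods for such driven dynamics, thinning [7] and its descendants [8], generate every move inside the basin, and the number of moves can be exponential in the inverse temperature. Multiplying the transition matrices one by one is no faster. The first-passage algorithm of [9] admits a time-dependent absorption rate, but the motion itself has to be time independent.

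Here we give an exact algorithm for driven dynamics. Under any monotone cooling schedule its cost is polynomial in the size of the basin and the final inverse temperature. We know of no earlier exact algorithm with this property. It needs neither detailed balance, nor a separation of time scales, nor a smooth driving.

The obvious approach is to freeze the transition probabilities from time to time and apply [1] in between. This changes the exit law already for the basin $\{1,2\}$. At each step let the system exit with probability $\varepsilon$, from $1$ to a state $-$ and from $2$ to a state $+$. Otherwise it either rests or is redrawn from the distribution $\frac12(1-h_t,1+h_t)$, each with probability $\frac12$. The field decays as $h_t=\frac12(1-\varepsilon)^t$. For $\varepsilon\to0$ the field at the exit time is uniform on $(0,\frac12)$, so that $+$ is reached with probability $\frac58$. Freezing $m$ times, by rounding $h_t$ up to a multiple of $\frac1{2m}$, gives $\frac58+\frac1{8m}$ instead. A direct simulation makes of order $1/\varepsilon$ moves. The algorithm below is exact and inspects the transition probabilities at $O(\ln^2\varepsilon^{-1})$ times.

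For the general statement let $\Sigma$ be a Markov chain with $\mathbb P(\Sigma(t+1)=y\,|\,\Sigma(t)=x)=P_t(x,y)$, started in a basin $\mathfrak B$ of $b$ configurations. Denote by $\mathfrak E$ the set of exit configurations and by $T$ the first exit time. We call the array of the $P_t(x,y)$ with $x\in\mathfrak B$ the *table* at time $t$. We assume that the set of allowed transitions does not depend on $t$, that $\mathfrak E$ can be reached from every $x\in\mathfrak B$, and that for $x\in\mathfrak B$

$$P_t(x,y)\ge w\ \text{ if } x\to y \text{ is allowed},\qquad P_t(x,x)\ge\gamma, \tag{1}$$

with known constants $0<w\le\gamma\le\frac12$. Put

$$L:=\lceil 1+\ln(b/w)\rceil,\qquad K:=4\cdot10^4\,b^4L^2/\gamma^2,\qquad \delta:=\frac1{6K}. \tag{2}$$

A *window* is a time interval, beginning at some $t_0$, on which

$$|P_t(x,y)-P_{t_0}(x,y)|\le\delta\,P_{t_0}(x,y)\qquad(x\in\mathfrak B,\ y\ne x). \tag{3}$$

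Within these limits the table may change arbitrarily at every step. The algorithm is given a partition of the time axis into windows and may read the table at times of its choice.

**Theorem.** *Let $N$ be the mean number of windows that begin before $T$. The algorithm (i)–(iii) below returns a sample with exactly the law of $(T,\Sigma(T))$. On average it reads at most $5(N+5b)$ tables and performs $O\big((N+b)(b^4L+b|\mathfrak E|)\big)$ arithmetic operations.*

Suppose, for instance, that a known non-decreasing function $v$ with values in $[0,v_\infty]$ satisfies $|\ln P_t(x,y)-\ln P_s(x,y)|\le|v(t)-v(s)|$ for all allowed transitions with $y\neq x$. The level sets of $\lfloor v/\ln(1+\delta)\rfloor$ are windows, and hence

$$N\le 1+2v_\infty/\delta. \tag{4}$$

For Metropolis or Glauber dynamics with energy differences at most $\Delta$ and a monotone inverse temperature $0\le\beta(t)\le\beta$, one may take $v(t)=\Delta|\beta(t)-\beta(0)|$. Both $v_\infty$ and $L$ then grow at most linearly with $\beta$, whatever the speed of the schedule.

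The algorithm proposes an exit according to [1] and accepts it with the help of a random estimate of the likelihood ratio. Rejection of this kind and randomised perturbation series are known from the simulation of diffusions [10–12]. It is also known that an integrated gradient bound makes a perturbed transition density comparable to the unperturbed one [13]. Our contribution is such a bound, Eq. (11), for every chain satisfying (1). It has a polynomial constant and remains valid up to the exponentially long time scale of the exit.

We work with one communicating class $\mathfrak C$ of the chain restricted to $\mathfrak B$ at a time. At most $b$ classes are visited before $T$, and each has at most $b$ elements. Let $P$ be the table at the beginning of the current window and $B$ its restriction to $\mathfrak C$. The *frozen* chain is the one that uses $P$ at all times. Write $1-\lambda$ for the Perron root of $B$ and define

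$$A:=B-1,\quad p_t:=e^{tA},\quad \eta_i:=1-\sum_jB_{ij},\quad G:=(1-B)^{-1},\quad t_*:=\lceil2\operatorname{tr}G\rceil .$$

All inequalities between matrices or vectors are meant entrywise.

The frozen chain leaves $\mathfrak C$ from $x$ in mean time $\sum_yG_{xy}\le\operatorname{tr}G$. It therefore does so within $t_*$ steps with probability at least $\frac12$. The spectral radius of $G$ is $1/\lambda$, so $\operatorname{tr}G\le b/\lambda$. From every configuration an exit occurs within $b$ steps with probability at least $w^b$, so $G_{yy}\le bw^{-b}$ and $t_*\le3b^2w^{-b}$. Thus

$$\lambda t_*\le3b,\qquad 1+\log_2t_*\le3bL. \tag{5}$$

Up to time $t_*$ no transition probability is too small:

$$p_t(x,y)\ge e^{-6bL}\quad(2\le t\le t_*),\qquad B^n(x,y)\ge e^{-6bL}\quad(6b\le n\le t_*). \tag{6}$$

Indeed, any two configurations of $\mathfrak C$ are joined by a path of at most $b$ steps. Hence all entries of $p_1=e^{-1}e^B$ and of $B^b$ are at least $e^{-1}(w/b)^b\ge e^{-bL}$. By (5) the Perron roots of $p_{t-2}$ and $B^{n-2b}$ are at least $e^{-6b}$, where in the second case we use $\lambda\le\frac12$. Each of these matrices thus has an entry of size at least $e^{-6b}/b$. Multiplying on both sides by $p_1$ or $B^b$, respectively, and using $L\ge2$ gives (6).

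Next we show that $p_t$ changes slowly in relative terms:

$$-\kappa\,p_t\le t\,Ap_t\le b\,p_t\qquad(0<t\le t_*),\qquad\kappa:=14b^2L. \tag{7}$$

The upper bound comes from the steepest increase theorem of O'Cinneide and Yao [14, 15]: *if $f$ is the density of the absorption time of a time-homogeneous continuous-time chain with $m$ transient states, then $f(t)/t^{m-1}$ is non-increasing.* Let $\psi$ be the right Perron vector of $B$. Then $\tilde p_t(x,y):=e^{\lambda t}p_t(x,y)\psi_y/\psi_x$ is the transition function of an irreducible chain without absorption. Add absorption at $y$ with rate $\varepsilon$. The density of the absorption time from $x$, divided by $\varepsilon$, tends to $\tilde p_t(x,y)$ as $\varepsilon\to0$. So $\tilde p_t(x,y)/t^b$ is non-increasing, and then so is $p_t(x,y)/t^b$, as claimed.

For the lower bound fix $y$ and put $\omega(t):=\max_x\,[-\partial_t\ln p_t(x,y)]$. This function is non-increasing, because $-Ap_t=p_{t-r}(-Ap_r)$ for $r<t$. It is at most $1$, because $Bp_t\ge0$, and this settles the case $t\le2$. The functions $b/r-\partial_r\ln p_r(x,y)$ are non-negative by the upper bound, so their sum over $x$ dominates $\omega(r)$. For $t\ge2$, integration over $[t/2,t]$ and (6) yield

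$$\frac t2\,\omega(t)\le\sum_x\Big(b\ln2+\ln\frac{p_{t/2}(x,y)}{p_t(x,y)}\Big)\le7b^2L,$$

which completes the proof of (7).

The main step turns this regularity in time into regularity in configuration space. For a vector $u\ge0$ define

$$(\Gamma u)_i:=\sum_{j\ne i}B_{ij}\,|u_j-u_i|+\eta_iu_i, \tag{8}$$

and let $\Gamma$ act on matrices column by column. By the triangle inequality, $\Gamma(MR)\le\Gamma(M)R$ for $M,R\ge0$. We claim that for $s,r>0$ with $s+r\le t_*$

$$p_s\,\Gamma(p_r)\le\Big(\frac{2b^2}s+\frac{2b^2}r+\frac{2b\kappa}{s+r}\Big)\,p_{s+r}. \tag{9}$$

To prove this, fix $x,y$ and put $\mu_i:=p_s(x,i)$ and $u_i:=p_r(i,y)$. Then $p:=\mu u$ equals $p_{s+r}(x,y)$, and $p':=\mu Au$ is its time derivative. With

$$D_k:=\sum_{j\ne k}B_{kj}(u_k-u_j)^++\eta_ku_k$$

we have $\Gamma u=Au+2D$. As in Tanaka's formula, we isolate $D_k$ by truncating $u$ at the level $u_k$. Let $\varphi_i:=\min(u_i,u_k)$ and consider

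$$(A\varphi)_i=\sum_{j\neq i}B_{ij}(\varphi_j-\varphi_i)-\eta_i\varphi_i .$$

For $i=k$ this equals $-D_k$. If $u_i\ge u_k$, it is non-positive, since $\varphi$ is maximal at $i$. If $u_i<u_k$, it is at most $(Au)_i\le bu_i/r$, since $\varphi\le u$ with equality at $i$. Therefore

$$\mu A\varphi\le-\mu_kD_k+\frac br\,p .$$

On the other hand, the row vector $\nu:=(b/s)\mu-\mu A$ is non-negative by (7), whence

$$\mu A\varphi\ge-\nu\varphi\ge-\nu u=p'-\frac bs\,p .$$

Together these give $\mu_kD_k\le(b/s+b/r)p-p'$. Summing over $k$, we find

$$\mu\,\Gamma u\le2b^2\Big(\frac1s+\frac1r\Big)p-(2b-1)p',$$

and (9) follows from $-p'\le\kappa p/(s+r)$.

To return to discrete time we show that high powers of $B$ contain a factor $p_t$. Let $n_0:=\lceil48bL/\gamma\rceil$ and $\alpha:=1/(10n_0)$. If $n_0\le t_*$, then for all $n\ge n_0$

$$B^n=R_n\,p_{\alpha n}\quad\text{with a matrix } R_n\ge0 \text{ that commutes with } B. \tag{10}$$

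For the proof write $B=\gamma+(1-\gamma)M$ with $M$ substochastic. Then $B^n=\sum_kc_n(k)M^{n-k}$, where $c_n$ is the binomial distribution with parameters $n$ and $\gamma$. Since $k\,c_{n+1}(k)=\gamma(n+1)\,c_n(k-1)$, the terms of $B^{n+1}$ with $k\ge\gamma(n+1)/2$ add up to at most $2B^n$. By Chernoff's bound the remaining terms have total weight at most $e^{-\gamma n/8}$. In view of (6) this gives $B^{n_0+1}\le3B^{n_0}$, and hence $B^{n_0+j}\le3^jB^{n_0}$ for all $j\geq0$. Expanding the exponential, we obtain

$$R:=e^{-A/5}B^{n_0}=e^{1/5}e^{-B/5}B^{n_0}\ge e^{1/5}(2-e^{3/5})B^{n_0}\ge0 .$$

For $q:=\lfloor n/n_0\rfloor$ we have $B^n=R^qB^{n-qn_0}p_{q/5}$ and $q/5\ge\alpha n$, which proves (10).

Denote by $\langle n\rangle$ the largest power of two not exceeding $n$. The required bound states that for integers $s,r\ge0$ with $t:=s+r+1\le t_*$

$$B^s\,\Gamma(B^r)\le g_t(s)\,B^t,\qquad g_t(s):=\frac{40n_0}\gamma\Big(\frac{b^2}{\langle s+1\rangle}+\frac{b^2}{\langle r+1\rangle}+\frac{b\kappa}t\Big). \tag{11}$$

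If $s<n_0$ or $r<n_0$, then $g_t(s)\ge1/\gamma$, and it suffices to note that $\Gamma u\le Bu/\gamma$ by (1). Otherwise (10) gives $B^s\Gamma(B^r)\le R_s\,p_{\alpha s}\Gamma(p_{\alpha r})\,R_r$, and (11) follows from (9) and $B^{s+r}\le B^t/\gamma$. Moreover, $\sum_{n\le t}1/\langle n\rangle\le1+\log_2t$, so (5) implies

$$\sum_{s=0}^{t-1}g_t(s)\le\frac{800\,n_0b^3L}\gamma\le K .$$

We write $\pi_t$ for the probability distribution on $\{0,\dots,t-1\}$ proportional to $g_t$.

We can now estimate the driven dynamics from very few tables. Count time from the present step, and let $t$ exceed neither $t_*$ nor the number of steps left in the window. Let $B_s$ be the restriction of $P_s$ to $\mathfrak C$ and put $V_s:=B_s-B$. By (3) and (8), $|V_su|\le\delta\,\Gamma u$ for $u\ge0$. The true propagator $U_t:=B_0B_1\cdots B_{t-1}$ satisfies

$$U_t=B^t+\sum_{s=0}^{t-1}U_sV_sB^{t-1-s}.$$

Define a random matrix $\hat U_t$ recursively, starting from $\hat U_0:=1$. For $t\ge1$ toss a fair coin. On heads put $\hat U_t:=B^t$. On tails draw $s$ from $\pi_t$, generate $\hat U_s$ with fresh random numbers, and put

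$$\hat U_t:=B^t+\frac2{\pi_t(s)}\,\hat U_sV_sB^{t-1-s}. \tag{12}$$

This reads at most one table on average. We claim that

$$\mathbb E\,\hat U_t=U_t,\qquad\text{and always}\qquad\tfrac12B^t\le\hat U_t\le\tfrac32B^t. \tag{13}$$

Both statements follow by induction on $t$. The first is the above identity for $U_t$. For the second, (11) bounds the modulus of the last term in (12) by

$$\frac{3\delta}{\pi_t(s)}\,B^s\,\Gamma(B^{t-1-s})\le3\delta K\,B^t=\tfrac12B^t .$$

The algorithm proceeds in rounds until $\mathfrak E$ is reached. A round starts from the current configuration $x$, with $\mathfrak C$ the class of $x$. Its length $t$ is the smaller of $t_*$ and the number of steps left in the window.

(i) Draw the outcome of $t$ steps of the frozen chain. Either the chain stays in $\mathfrak C$ until some time $\tau<t$ and then jumps from $y\in\mathfrak C$ to $z\notin\mathfrak C$, which has probability $B^\tau(x,y)P(y,z)$ as in [1]. Or it stays in $\mathfrak C$ until $\tau=t$ and ends in $y$, which has probability $B^t(x,y)$.

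(ii) Generate $\hat U_\tau$ and put $W:=\hat U_\tau(x,y)/B^\tau(x,y)$. In the case of an exit multiply $W$ by $P_\tau(y,z)/P(y,z)$.

(iii) With probability $W/2$ accept the outcome and update time and configuration. Otherwise return to (i).

By (3) and (13) we always have $\frac25\le W\le2$, so step (iii) is well defined. The true probabilities of the two kinds of outcome are $U_\tau(x,y)P_\tau(y,z)$ and $U_t(x,y)$. By (13), a trial proposes and accepts each outcome with exactly half its true probability. The accepted outcome therefore has the true law, and a round takes two trials on average. The Markov property then shows that the final output has the law of $(T,\Sigma(T))$.

It remains to count the work. At most $b$ rounds end by leaving a class. A round of length $t_*$ does so with probability at least $\frac25\cdot\frac12$. A shorter round either leaves the class or completes a window. The mean number of rounds is thus at most $N+5b$.

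A round reads the table $P$ and on average at most two tables per trial, hence at most five in all by Wald's identity. By (5), computing $G$ and the powers $B^{2^j}$ with $2^j\le t_*$ takes $O(b^4L)$ operations. With these powers the binary digits of $\tau$ are found one by one from the survival probabilities in $O(b^3L)$ operations. Each level of (12) costs the same, since only row $x$ is needed and $\pi_t$ is constant on each of $O(bL)$ intervals. Processing a table costs $O(b^2+b|\mathfrak E|)$. This proves the theorem. ∎

The recursion does not require excessive precision. Powers of $B$ involve no cancellations. Since $|V_s|\le\delta B/\gamma$ and $1/\pi_t(s)\le K\gamma t$, each level of (12) magnifies errors, measured relative to the corresponding power of $B$, by at most $t_*$. Thus $O(bL)$ guard digits per level suffice, and each random decision can be made exactly by raising the precision until it is settled.

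The construction also applies in continuous time, where no analogue of $\gamma$ is needed. Choose the time unit so that the total rate out of each configuration is at most $1$, and let $w$ bound the allowed rates from below. Let $A$ be the frozen generator restricted to $\mathfrak C$. Then $\lambda t_*\le3b$ and $\ln t_*=O(bL)$ as before, and the proofs of (7) and (9) are unchanged. From $D_k\le u_k$ we also get $p_s\Gamma(p_r)\le(2+b/(s+r))\,p_{s+r}$. Hence (9) holds with $2/(1+s)$ and $2/(1+r)$ in place of $1/s$ and $1/r$. The resulting factor serves as $g_t(s)$, and its integral gives the smaller constant $K=O(b^3L)$. In (12) and (i)–(iii) powers of $B$ become matrix exponentials and $\pi_t$ becomes a density. The bounds in (13) follow by induction on the depth of the recursion, and $\mathbb E\,\hat U_t=U_t$ because both are bounded solutions of the same Volterra equation. Each round uses $O(1)$ tables and matrix exponentials on average.

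Finally, we show that no exact algorithm can avoid either narrow windows or a cost linear in $N$. Take $\mathfrak B=\{1,\dots,b\}$ and $\mathfrak E=\{b+1\}$, and start at $1$. At each step the chain rests with probability $\frac12$, moves up by one with probability $a_t/2$, and is otherwise reset to $1$. For $a_t\equiv\frac14$, an exit needs $b$ upward moves without a reset, so that $\mathbb P(T\le H)\le\frac14$ for $H:=4^{b-1}$.

Now fix $0<\theta\le1$ and raise $a_t$ to $a:=(1+\theta)/4$ during a single stretch of $\lceil8ba^{-b}\rceil$ steps before time $H$. At the constant value $a$ the mean exit time from any configuration is at most $2ba^{-b}$, so now $\mathbb P(T\le H)\ge\frac34$. Run with the same random numbers, an algorithm gives the same output for both protocols unless it reads a table in that stretch. On the constant protocol an exact algorithm must therefore read one there with probability at least $\frac12$. There is room for $m$ disjoint stretches whenever

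$$m\le\frac{(1+\theta)^b}{36\,b}, \tag{14}$$

and then at least $m/2$ tables are read on average.

All these protocols satisfy (1) with $w=\frac18$ and $\gamma=\frac12$, and they satisfy (3) on the whole time axis with $\theta$ in place of $\delta$. A polynomial cost per window is thus possible only if the tolerance in (3) is $O(b^{-1}\ln b)$. If instead we take $m$ consecutive stretches and the remaining time as the windows, the tables are constant on each window and $N\le m+1$. So the linear dependence on $N$ in the theorem is optimal. The powers of $b$ and $L$ and the large numerical constant in (2) have not been optimised, and we leave open whether the holding condition in (1) can be dropped in discrete time.

---

[1] K. Broderix and R. Kree, Comment on "Monte Carlo Algorithms with Absorbing Markov Chains: Fast Local Algorithms for Slow Dynamics", arXiv preprint (June 1995).

[2] M. A. Novotny, Phys. Rev. Lett. **74**, 1 (1995); erratum **75**, 1424 (1995).

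[3] A. B. Bortz, M. H. Kalos and J. L. Lebowitz, J. Comput. Phys. **17**, 10 (1975).

[4] B. Puchala, M. L. Falk and K. Garikipati, J. Chem. Phys. **132**, 134104 (2010).

[5] M. Athènes and V. V. Bulatov, Phys. Rev. Lett. **113**, 230601 (2014).

[6] A. Dendukuri and M. Fornace, Subnetwork sweeping of continuous-time Markov chains, arXiv:2612.07833.

[7] P. A. W. Lewis and G. S. Shedler, Naval Res. Logist. Quart. **26**, 403 (1979).

[8] M. Voliotis, P. Thomas, R. Grima and C. G. Bowsher, PLoS Comput. Biol. **12**, e1004923 (2016).

[9] K. Schwarz and H. Rieger, Efficient kinetic Monte Carlo method for reaction-diffusion processes with spatially varying annihilation rates, arXiv:1206.2203.

[10] A. Beskos and G. O. Roberts, Ann. Appl. Probab. **15**, 2422 (2005).

[11] V. Bally and A. Kohatsu-Higa, Ann. Appl. Probab. **25**, 3095 (2015).

[12] J. Blanchet, J. Jin and H. Liu, Exact simulation of multivariate diffusions and bridges, arXiv:2610.11330.

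[13] T. Jakubowski and K. Szczypkowski, Estimates of gradient perturbation series, arXiv:1110.1672.

[14] C. A. O'Cinneide, Phase-type distributions: open problems and a few properties, Stochastic Models **15**, 731 (1999).

[15] R. Yao, A proof of the steepest increase conjecture of a phase-type density, Stochastic Models **18**, 1 (2002). See also Q.-M. He, G. Horváth, I. Horváth and M. Telek, Adv. Appl. Probab. **51**, 168 (2019).
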